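\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}

\title[A short proof of the heavy tailed analogue of LIL]
{A short proof of the heavy tailed analogue of the Law of Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dolgopyat and Liu on ergodic sums of an observable with a pole of order $1/s$, $0<s<2$, over an expanding circle map: after division by $N^{1/s}(\ln N)^\alpha$, the almost sure limit points of the partial sum process are the increasing step functions with at most $r$ jumps. The proof consists of a maximal inequality for the number of visits to an arc and a second moment computation. It treats all $s$ at once and needs no Diophantine condition. We also show that the original statement has to be amended in two cases, namely $s=1$ and periodic poles, and we prove the amended statements.
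\end{abstract}

\maketitle

\section{Introduction}

Let $S_n$ be the partial sums of independent, identically distributed random variables. If the summands are centered and have unit variance, Strassen's functional law of the iterated logarithm \cite{Str64} identifies the almost sure limit points of the paths $t\mapsto S_{Nt}/\sqrt{2N\ln\ln N}$ as the unit ball of the Cameron--Martin space. Heavy tails change the picture. For symmetric stable summands of index $s<2$, Chover \cite{Ch66} showed that the largest fluctuations exceed $N^{1/s}$ by a power of $\ln N$. Pakshirajan and Vasudeva \cite{PV81} obtained a functional version of his law for subordinators.

Strassen's theorem is usually carried over to chaotic dynamical systems by coupling the ergodic sums with a Brownian motion, which is not possible for such heavy tails. Dolgopyat and Liu \cite{DL} found a substitute for
$$S_n\phi(y)=\sum_{k=1}^n\phi(f^ky),$$
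where $f$ is an expanding circle map and $\phi(y)$ blows up like $|y-x|^{-1/s}$. With the normalization $N^{1/s}(\ln N)^\alpha$ and $[(r+1)s]^{-1}<\alpha\le (rs)^{-1}$, the limit points are the increasing step functions with at most $r$ jumps.

In this paper we give a simpler proof. We keep the outline of \cite{DL}, which is to discard the moderate terms and then locate the large ones, but we carry out both steps differently.

In \cite{DL} the moderate terms are split into several ranges, and the cases $s<1$ and $s\ge1$ are treated separately. The estimates use a reflection principle on continuity components and moment expansions sorted by return times. We instead write the truncated pole as an integral of indicators of arcs. One maximal inequality, integrated over the levels, then covers all ranges and all $s$.

The large terms are located in \cite{DL} by extending the multiple Borel--Cantelli lemma of \cite{DFL} and verifying its four groups of hypotheses. We use the ordinary Borel--Cantelli lemma and a second moment. In both steps the mixing error is summed over the gap between two visits. Close returns then cost only a constant factor, so the Diophantine condition that \cite{DL} imposes for $s\ge1$ is not needed.

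Two cases of \cite[Theorem 2.1]{DL} are false as printed (Proposition \ref{PrFail}). For $s=1$ the sums must be centered. For periodic $x$, which is allowed there when $s<1$, the $J_1$ topology must be weakened, and we use $M_1$. Theorem \ref{ThMain} contains these two corrected cases and every other case of the original statement unchanged.

Two neighboring subjects should be mentioned.

One is the theory of trimmed ergodic sums \cite{AN,KS,AL}. The uniform bound on the variation of indicators of level sets, which we rely on, is also used in \cite{KS}. Our maximal inequality is of Rosenthal type (compare \cite{MP}) and comes from Gordin's martingale decomposition \cite{Go}. That decomposition is applied to truncations of unbounded observables with finite variance in \cite{DGM}.

The other is the clustering of extreme values. It is a known obstruction to $J_1$ convergence in distribution \cite{AT,BKS,FFT}, and its effect on large deviations along orbits is studied in \cite{FFMT}. Condition \eqref{Quiet} below is a weighted form of the anti-clustering condition of \cite{DH}, and the second moment argument in which it appears goes back to \cite{ER}.

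Section \ref{ScResults} contains the statement, the Borel--Cantelli estimates and the deduction of the theorem. Section \ref{ScTrunc} shows that the moderate terms are negligible. The appendices contain the proof of a mixing formula and the two counterexamples. Apart from textbook facts, the only inputs are the spectral gap \eqref{Gap} and Burkholder's inequality \eqref{Burk}.

\section{The limit set for smooth expanding maps}
\label{ScResults}

\subsection{The main result}
Let $f$ be a $C^2$ map of $\bbS=\mathbb R/\mathbb Z$ with $\min|f'|>1$. Its absolutely continuous invariant probability measure $\mu$ has a density bounded away from $0$ and $\infty$. We write $\EXP$ for integration against $\mu$. Fix $x\in\bbS$, $a>0$, $0<s<2$ and $\psi\in C^1(\bbS)$, and put
$$\phi=\xi+\psi,\qquad \xi(y)=a|y-x|^{-1/s}.$$
For every $u>0$ the set $\{\xi>u\}$ is an arc, possibly the whole circle, and
\begin{equation}\label{Tail}
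\mu(\xi>u)\le Cu^{-s}.
\end{equation}
We ignore the countably many $y$ whose orbit hits $x$. Let $L_N=N^{1/s}(\ln N)^\alpha$ and
$$
W_N(t)=\frac{S_{\lfloor Nt\rfloor}\phi-Nt\,\kappa_N}{L_N},\quad t\in[0,1],
\qquad
\kappa_N=\begin{cases}0,&s<1,\\ \EXP\min(\phi,N),&s=1,\\ \EXP\phi,&s>1.\end{cases}
$$
For $s\ne1$ this is the process of \cite{DL}. For $s=1$ we have $\kappa_N\asymp\ln N$, whereas \cite{DL} takes $\kappa_N=0$.

As in \cite{DL}, paths are c\`adl\`ag with values in $[-\infty,\infty]$, and are compared after composition with $\arctan$. Thus the $J_1$ distance between $h_1$ and $h_2$ is the infimum of
$$\|\arctan h_1\circ\lambda-\arctan h_2\|_\infty+\|\lambda-\mathrm{id}\|_\infty$$
over increasing homeomorphisms $\lambda$ of $[0,1]$. About Skorokhod's weaker $M_1$ topology we need the following facts \cite[Chapter 12]{Wh}.
\begin{enumerate}
\item[(i)] Like $J_1$, it is given by a metric that is bounded by the uniform distance.
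\item[(ii)] Convergence in $J_1$ or $M_1$ implies convergence at $0$, at $1$, and at all continuity points of the limit.
\item[(iii)] For nondecreasing paths, convergence on a dense set containing $0$ and $1$ implies $M_1$ convergence.
\end{enumerate}
The increasing step functions with at most $r$ jumps form the set
$$\bbH_r=\Big\{\sum_{i=1}^r c_i\one_{[t_i,1]}:\ 0<t_1<\dots<t_r\le1,\ c_i\in[0,\infty]\Big\}.$$
Infinite jumps have to be allowed because a set of limit points is closed. If one works with real valued paths, the same proof gives the finite elements of $\bbH_r$.

\begin{Thm}\label{ThMain}
Let $0<s<2$, let $r\ge1$ be an integer, and suppose that
$$\frac1{(r+1)s}<\alpha\le\frac1{rs}.$$
\begin{enumerate}
\item[(a)] If $x$ is not periodic, then for almost every $y$ the set of $J_1$ limit points of $\{W_N\}$ is $\bbH_r$.
\item[(b)] If $x$ is periodic, then for almost every $y$ the set of $M_1$ limit points of $\{W_N\}$ is $\bbH_r$.
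\end{enumerate}
\end{Thm}

Diophantine points in the sense of \cite{DL} are not periodic, so part (a) applies to them. The next statement, proved in Appendix \ref{AppFail}, shows that both departures from \cite{DL} are forced. It is not used in the proof of the theorem.

\begin{Prop}\label{PrFail}
Let $s,r,\alpha$ be as in Theorem \ref{ThMain}.
\begin{enumerate}
\item[(a)] If $x$ is periodic, there is no $y$ for which $\one_{[1/2,1]}$ is a $J_1$ limit point of $\{W_N\}$.
\item[(b)] If $s=1$ and $\kappa_N$ is replaced by $0$, then almost surely the zero function is not a limit point.
\end{enumerate}
\end{Prop}

\subsection{Borel--Cantelli estimates for multiple visits}
Let $BV$ be the algebra of functions of bounded variation on $\bbS$, modulo null sets, with the norm $\|g\|_{BV}=\|g\|_\infty+\operatorname{Var}g$. The indicator of an arc has norm at most $3$. The transfer operator $P$ is defined by $\EXP(Pg\cdot v)=\EXP(g\cdot v\circ f)$. It has a spectral gap on $BV$ (see \cite{HK} and \cite[Chapter 3]{Vi}): there are $C>0$ and $0<\theta<1$ such that
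\begin{equation}\label{Gap}
\|P^ng-\EXP g\|_{BV}\le C\theta^n\|g\|_{BV},\qquad g\in BV,\ n\ge0.
\end{equation}
The following consequence is essentially \cite[Lemma 2.4(i)]{DL}. Its short proof is in Appendix~\ref{AppMix}.

\begin{Lem}\label{LmMix}
If $g_1,\dots,g_p\in BV$ are nonnegative and $0\le n_1\le\dots\le n_p$, then
$$\EXP\prod_{i=1}^p g_i\circ f^{n_i}=\EXP g_p\prod_{i=1}^{p-1}(\EXP g_i+e_i),
\qquad\text{where}\quad |e_i|\le C\theta^{n_{i+1}-n_i}\|g_i\|_{BV}.$$
\end{Lem}

Fix $\beta$ with $[(r+1)s]^{-1}<\beta<\alpha$. At the time scale $2^j$ we use the notation
$$\ell_j=L_{2^j},\qquad b_j=2^{j/s}j^\beta,\qquad E_j=\{1\le k\le2^j:\ \xi(f^ky)>b_j\}.$$
Note that $b_j/\ell_j\asymp j^{\beta-\alpha}\to0$. Constants $C,c>0$ may change from line to line, but do not depend on $j$, $N$, or the parameter $K$ below.

\begin{Lem}\label{LmFew}
For almost every $y$ and all large $j$, the set $E_j$ does not contain $r+1$ points at mutual distances at least $j^2$.
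\end{Lem}

\begin{proof}
Both $\mu(\xi>b_j)$ and $\theta^{j^2}$ are at most $C2^{-j}j^{-\beta s}$. By Lemma \ref{LmMix}, each of the at most $2^{j(r+1)}$ such configurations lies in $E_j$ with probability at most $C(2^{-j}j^{-\beta s})^{r+1}$. Since $\sum_j j^{-\beta s(r+1)}<\infty$, the Borel--Cantelli lemma applies.
\end{proof}

In the other direction, $r$ visits can be prescribed, together with a bound on the nearby terms.

\begin{Lem}\label{LmHit}
Let $I_1<\dots<I_r$ be disjoint closed intervals of positive length in $(0,1]$, and let $A_{j,i}$ be arcs with $\mu(A_{j,i})\asymp\ell_j^{-s}$ as $j\to\infty$. For almost every $y$ and every $K\ge K(y)$, there are infinitely many $j$ for which some integers $n_i\in2^jI_i$ satisfy, for $1\le i\le r$,
\begin{gather}
f^{n_i}y\in A_{j,i},\label{Hit}\\
\xi(f^{n_i+k}y)\le \ell_j/k^2\quad\text{whenever }K<|k|\le j^2.\label{Quiet}
\end{gather}
\end{Lem}

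\begin{proof}
Choose an integer $D$ with $2^{-D}<\min I_1$, and let $j$ and $l$ run over the large multiples of $D$. Then the windows $2^jI_i$ are disjoint, and each is followed by a gap of length at least $c2^j$. Put $\delta_j=\ell_j^{-s}\asymp2^{-j}j^{-\alpha s}$. In Lemma \ref{LmMix}, a step across such a gap produces an error $O(\theta^{c2^j})=o(\delta_j)$.

Let $Z_j$ count the tuples $(n_1,\dots,n_r)$ that satisfy \eqref{Hit}, and let $Z_j'$ count those among them that violate \eqref{Quiet}. Set
$$p_j=\prod_{i=1}^r\#(2^jI_i\cap\mathbb Z)\,\mu(A_{j,i})\asymp(2^j\delta_j)^r\asymp j^{-\alpha sr},
\qquad \Sigma_J=\sum_{j\le J}p_j .$$
Since $\alpha sr\le1$, we have $\Sigma_J\to\infty$. Lemma \ref{LmMix} gives
$$\EXP Z_j=(1+o(1))p_j,\qquad \EXP Z_jZ_l=(1+o(1))p_jp_l$$
as $j\to\infty$, uniformly in $l>j$. In $Z_j^2$ each window contains two times, which we order as $n\le n'$. The same lemma gives
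$$\EXP Z_j^2\le C\prod_{i=1}^r\ \sum_{n\le n'\text{ in }2^jI_i}(\delta_j+\theta^{n'-n})\,\delta_j\le C(2^j\delta_j)^r\le Cp_j .$$
Hence $\Sigma_J^{-1}\sum_{j\le J}Z_j$ has first and second moments tending to $1$, and so
\begin{equation}\label{LLN}
\Sigma_J^{-1}\sum_{j\le J}Z_j\to1\quad\text{in }L^2 .
\end{equation}

Now fix a tuple, an index $i$, and $k$ with $K<|k|\le j^2$. The arc $\{\xi>\ell_j/k^2\}$ has measure at most $Ck^4\delta_j$. Apply Lemma \ref{LmMix} to the times $n_1,\dots,n_r$ and $n_i+k$. The probability that \eqref{Hit} holds while \eqref{Quiet} fails for this $i$ and $k$ is at most
$$C\delta_j^{r-1}\cdot(k^4\delta_j+\theta^{|k|})\cdot k^4\delta_j\le C\delta_j^r\,k^82^{-\sqrt{|k|}},$$
because $\delta_j\le2^{-j}\le2^{-\sqrt{|k|}}$. Summing, we get $\EXP Z_j'\le\eta_Kp_j$ with $\eta_K=C\sum_{k>K}k^82^{-\sqrt k}$.

Let $\Omega_K$ be the event that $Z_j'=Z_j$ for all large $j$. By \eqref{LLN}, along a subsequence of $J$ we have $\Sigma_J^{-1}\sum_{j\le J}Z_j'\to1$ almost everywhere on $\Omega_K$. Fatou's lemma yields $\mu(\Omega_K)\le\eta_K\to0$. The events $\Omega_K$ decrease with $K$, so almost every $y$ lies outside $\Omega_K$ for all large $K$. This is the assertion.
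\end{proof}

\subsection{Proof of Theorem \ref{ThMain}}
For $2^{j-1}<N\le2^j$ define
$$V_N(t)=L_N^{-1}\,S_{\lfloor Nt\rfloor}(\xi-b_j)^+ .$$
This path starts at $0$, is nondecreasing, and moves only at the times $k/N$ with $k\in E_j$.

\begin{Lem}\label{LmTrunc}
For every $x$ and almost every $y$, we have $\|W_N-V_N\|_\infty\to0$.
\end{Lem}

We prove this in Section \ref{ScTrunc}. It reduces the theorem to finding the limit points of $\{V_N\}$.

\medskip\noindent
\emph{Every limit point belongs to $\bbH_r$.}
Let $V_N\to W$ along a subsequence, in either topology. By Lemma \ref{LmFew}, all jumps of $V_N$ lie within $j^2/N$ of at most $r$ points of $[0,1]$, and $j^2/N\to0$. Passing to a further subsequence, we may assume that these points converge to $\tau_1,\dots,\tau_r$. By (ii) and right continuity, $W$ is nondecreasing, vanishes at $0$, and is constant on each component of $[0,1]\setminus\{\tau_1,\dots,\tau_r\}$. Hence $W\in\bbH_r$.

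\medskip\noindent
\emph{Every element of $\bbH_r$ is a limit point: $x$ not periodic.}
The functions $W=\sum_ic_i\one_{[t_i,1]}$ with rational $c_i>0$ and rational $0<t_1<\dots<t_r\le1$ form a countable $J_1$ dense subset of $\bbH_r$. Since the limit set is closed, it suffices to show that each such $W$ is almost surely a limit point.

Fix a small $\eps>0$. Let $I_i=[t_i-\eps,t_i]$, and let $A_{j,i}$ be one of the two arcs on which
$$c_i\le\xi/\ell_j\le c_i+\eps .$$
Take $K>1/\eps$, a large $j$, and times $n_i$ as in Lemma \ref{LmHit}. Then $n_1,\dots,n_r\in E_j$. By Lemma \ref{LmFew}, every point of $E_j$ has the form $n_i+k$ with $|k|<j^2$.

Since $x$ is not periodic, it has a neighborhood $U$ with $U\cap f^{-k}U=\emptyset$ for $1\le k\le K$. For large $j$ we have $\{\xi>b_j\}\subset U$, so $n_i+k\notin E_j$ when $0<|k|\le K$. By \eqref{Quiet}, the terms with $|k|>K$ add up to at most $2\ell_j/K<2\eps\ell_j$ for each $i$. Therefore
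$$\max_{n\le2^j}\Big|\ell_j^{-1}S_n(\xi-b_j)^+-\sum_{i=1}^rc_i\one_{\{n\ge n_i\}}\Big|\le3r\eps .$$
Put $N=2^j$ if $t_r<1$, and $N=n_r$ if $t_r=1$. Then $\ell_j/L_N=1+O(\eps)$ and $n_i/N=t_i+O(\eps)$, and $n_r/N=1$ exactly when $t_r=1$. The piecewise linear time change that sends each $t_i$ to $n_i/N$ shows that $V_N$ is within $O(\eps)$ of $W$ in $J_1$. This happens for infinitely many $N$, with a constant independent of $\eps$. Letting $\eps\to0$ along a sequence proves (a).

\medskip\noindent
\emph{Every element of $\bbH_r$ is a limit point: $x$ periodic.}
Let $q$ be the minimal period of $x$, and put $\rho=|(f^q)'(x)|^{-1/s}\in(0,1)$. For each $l\ge0$,
\begin{equation}\label{Per}
\xi(f^{lq}z)/\xi(z)\to\rho^l\quad\text{as }z\to x .
\end{equation}
By (iii), the functions $W$ above with $t_r<1$ are $M_1$ dense in $\bbH_r$, so we assume $t_r<1$. As $|\deg f|\ge2$, the point $x$ has a preimage $x'$ outside its orbit. Keep the intervals $I_i$, and let $A_{j,i}$ be one of the two arcs near $x'$ on which
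$$c_i\le\frac{\xi\circ f}{(1-\rho)\ell_j}\le c_i+\eps .$$
Apply Lemma \ref{LmHit} with $K>1/\eps$ so large that $\rho^{K/q}<\eps$.

The orbit of $x$ avoids $x'$, and the orbit of $x'$ hits $x$ exactly at the times $1+lq$, $l\ge0$. So for large $j$ and $|k|\le K$, we have $n_i+k\in E_j$ if and only if $k$ is one of these times. By \eqref{Per}, the corresponding values of $(\xi-b_j)^+$ add up to $(c_i+O(\eps))\ell_j$. Lemma \ref{LmFew}, applied with the points $n_i+1$, shows that all of $E_j$ lies within $j^2$ of the $n_i$. By \eqref{Quiet}, the remaining terms contribute at most $2r\eps\ell_j$.

Thus $V_{2^j}(t)=W(t)+O(\eps)$ whenever $\min_i|t-t_i|>2\eps$. Letting $\eps\to0$, we obtain a subsequence that converges to $W$ at every $t\notin\{t_1,\dots,t_r\}$. By (iii) it converges in $M_1$, which proves (b).
\qed

\section{Proof of Lemma \ref{LmTrunc}}
\label{ScTrunc}

\subsection{A maximal inequality}
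We use Burkholder's inequality \cite{Bu} in its maximal form: if $d_1,\dots,d_N$ are martingale differences and $p\ge1$, then
\begin{equation}\label{Burk}
\Big\|\max_{n\le N}|d_1+\dots+d_n|\Big\|_{2p}^2\le C_p\big\|d_1^2+\dots+d_N^2\big\|_p .
\end{equation}
Write $S_N^*g=\max_{n\le N}|S_ng-n\EXP g|$.

\begin{Lem}\label{LmMax}
For every integer $p\ge1$ and every $g\in BV$ with $\|g\|_{BV}\le3$,
$$\|S_N^*g\|_{2p}\le C_p\big(1+\sqrt{N\,\EXP|g|}\big).$$
\end{Lem}

\begin{proof}
Put
$$\bar g=g-\EXP g,\qquad \chi=\sum_{k\ge1}P^k\bar g,\qquad m=\bar g+\chi-\chi\circ f .$$
By \eqref{Gap}, the $BV$ norms of $\chi$, $m$ and $m^2$ are at most $C$. In particular $|S_n\bar g-S_nm|\le2\|\chi\|_\infty\le C$. Since $P(\bar g+\chi)=\chi$ and $\EXP\chi=0$, we have $Pm=0$ and
$$\EXP m^2=\EXP(\bar g+\chi)^2-\EXP\chi^2=\EXP\big(g\,(\bar g+2\chi)\big)\le C\,\EXP|g| .$$
The identity $Pm=0$ says that $m\circ f^N,m\circ f^{N-1},\dots,m\circ f$ are martingale differences in this order, with respect to the $\sigma$-algebras generated by $f^N,f^{N-1},\dots,f$. Each $S_nm$ is a difference of two values of that martingale, so \eqref{Burk} gives
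$$\Big\|\max_{n\le N}|S_nm|\Big\|_{2p}^2\le C_p\|S_N(m^2)\|_p .$$
Finally, apply Lemma \ref{LmMix} and sum over the first time and the $p-1$ gaps:
$$\EXP\big(S_N(m^2)\big)^p\le p!\sum_{1\le n_1\le\dots\le n_p\le N}\EXP\prod_{i=1}^pm^2\circ f^{n_i}
\le p!\,\Big(N\EXP m^2+C\sum_{k\ge0}\theta^k\Big)^p .$$
Hence $\|S_N(m^2)\|_p\le C_p(N\EXP|g|+1)$, and the lemma follows.
\end{proof}

\subsection{Integrating over the levels}
Let $b=b_j$, so that $2^j\le b^s$, and put
$$g_j=\phi-(\xi-b)^+=\psi+\int_0^b\one_{\{\xi>u\}}\,\rd u .$$
We apply Lemma \ref{LmMax} to a fixed multiple of $\psi$ and to each indicator. By Minkowski's integral inequality, \eqref{Tail}, and $s<2$,
$$\|S_{2^j}^*g_j\|_{2p}\le C_p2^{j/2}+C_p\int_0^b\big(1+2^{j/2}u^{-s/2}\big)\,\rd u
\le C_p\big(b+2^{j/2}b^{1-s/2}\big)\le C_p\,b .$$
Choose $p$ with $2p(\alpha-\beta)>1$. Then
$$\sum_j\EXP\big(S_{2^j}^*g_j/\ell_j\big)^{2p}\le C\sum_jj^{-2p(\alpha-\beta)}<\infty,$$
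so $S_{2^j}^*g_j=o(\ell_j)$ almost surely.

It remains to compare the centerings. Let $2^{j-1}<N\le2^j$. By \eqref{Tail},
$$|\EXP g_j-\kappa_N|\le
\begin{cases}
C+C\int_0^bu^{-s}\,\rd u,& s<1,\\[2pt]
C+C\int_N^bu^{-1}\,\rd u,& s=1,\\[2pt]
C\int_b^\infty u^{-s}\,\rd u,& s>1.
\end{cases}$$
Since $N\le b^s$, in each case the right side is at most $Cb/N$. Therefore, almost surely,
$$L_N\|W_N-V_N\|_\infty\le S_{2^j}^*g_j+N|\EXP g_j-\kappa_N|+|\kappa_N|=o(\ell_j).$$
As $L_N\asymp\ell_j$, Lemma \ref{LmTrunc} follows.
\qed

\appendix

\section{Mixing of all orders}
\label{AppMix}

\begin{proof}[Proof of Lemma \ref{LmMix}]
Let $G=\prod_{i\ge2}g_i\circ f^{n_i-n_2}\ge0$. By invariance and \eqref{Gap},
$$\EXP\prod_{i=1}^pg_i\circ f^{n_i}=\EXP\big(P^{n_2-n_1}g_1\cdot G\big)=(\EXP g_1+e_1)\,\EXP G$$
with $|e_1|\le C\theta^{n_2-n_1}\|g_1\|_{BV}$. Induction on $p$ completes the proof.
\end{proof}

\section{The two exceptional cases}
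\label{AppFail}

\begin{proof}[Proof of Proposition \ref{PrFail}]
(a) Suppose that $W_N\to\one_{[1/2,1]}$ in $J_1$ along a subsequence. The jump of $W_N$ at $n/N$ is $\phi(f^ny)/L_N$. Hence there are $n=n(N)$ with $n/N\to1/2$ and $\phi(f^ny)/L_N\to1$, while all other jumps tend to $0$ uniformly. In particular $f^ny\to x$, so \eqref{Per} gives $\phi(f^{n+q}y)/L_N\to\rho>0$. Since $n+q\le N$ for large $N$, this is a contradiction.

(b) Here $\alpha\le1$ and $\kappa_N\ge c\ln N$ for large $N$. By Lemma \ref{LmTrunc} and $V_N\ge0$, almost surely
$$\frac{S_N\phi}{L_N}=W_N(1)+\frac{\kappa_N}{(\ln N)^\alpha}\ge c-o(1).$$
By (ii), no limit point of the uncentered process vanishes at $t=1$.
\end{proof}

\end{document}
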